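\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\rf}{\mathcal{RF}}
\newcommand{\rv}{\mathcal V}
\newcommand{\rd}{\mathcal L}

\title[Volume decay of the singular strata]{A short proof of the volume decay of the singular strata of a Type I Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 35K55, 58J35}

\begin{document}

\begin{abstract}
We give a short proof of Gianniotis' stratification theorem for Type I Ricci flows. Each normalized soliton function of a tangent flow determines a time-independent vector in its Euclidean factor, and the volume decay of the strata follows by counting these vectors. One estimate, originally stated for the closure of a stratum, is obtained for the stratum itself, as in the original argument.
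\end{abstract}

\maketitle

\section{Introduction}
Let $M^n$ be a closed connected manifold and let $(g(t))_{t\in[-T,0)}$ be a solution of the Ricci flow equation
\begin{equation*}
\frac{\partial}{\partial t}g(t)=-2\ric(g(t))
\end{equation*}
which becomes singular at $t=0$. We assume throughout that the singularity is of \textit{Type I}, that is, for some constant $C$,
\begin{equation}\label{typeI}
|\Rm(g(t))|_{g(t)}\leq \frac{C}{|t|}.
\end{equation}
A \textit{tangent flow} at $x\in M$ is a pointed limit of the rescaled flows $(M,\tau_a^{-1}g(\tau_at),x)$ along some sequence $\tau_a\to0$. By the work of Naber \cite{Naber}, tangent flows are gradient shrinking Ricci solitons. Enders, M\"uller and Topping \cite{EMT} prove that they are non-flat when $x$ is singular in the following sense.

\begin{definition}
The singular set $\Sigma$ is the complement of the set of points having a neighbourhood on which the curvature stays bounded as $t\to0$. For $j=0,\ldots,n-2$, the stratum $\Sigma_j$ consists of those $x\in\Sigma$ at which no tangent flow is the product of a Ricci flow with the Euclidean space $\mathbb R^{j+1}$.
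\end{definition}

In the classical stratification theorems (see Simon \cite{Simon} and White \cite{White}) the $j$-th stratum has dimension at most $j$. Gianniotis \cite{Gi17} finds a counterpart for the Ricci flow, in which dimension is measured by the rate at which volume decays. The model is the shrinking cylinder $S^{n-j}\times\mathbb R^j$, whose volume form at time $-\tau$ is proportional to $\tau^{(n-j)/2}$. He later obtains quantitative versions in \cite{Gi19}, using the structure theory of \cite{Gi17} and the method of Cheeger and Naber \cite{CN}. Estimates for quantitative strata without the assumption \eqref{typeI} are part of the much larger theories of Bamler \cite{Bamler} and of Fang and Li \cite{FL}.

The purpose of this article is to prove the main theorem of \cite{Gi17} directly from the basic properties of the reduced distance. We write $B_g(x,t,r)$ for the ball of radius $r$ about $x$ in $(M,g(t))$, $\vol_{g(t)}$ for the $n$-dimensional Hausdorff measure, and $\Theta_g$ for the density of \cite{Gi17}, whose definition is recalled in \eqref{density}.

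\begin{theorem}\label{main}
Let $j\in\{0,\ldots,n-2\}$, $\varepsilon>0$ and $\beta=\frac14\min\{\varepsilon,1\}$. There are closed sets $A_1\subseteq A_2\subseteq\cdots\subseteq\bar\Sigma_j$ covering $\Sigma_j$, and constants $C_i$, such that
\begin{equation}\label{decay}
\vol_{g(-\tau)}(A_i)\leq C_i\,\tau^{\frac{n-j-\varepsilon}{2}+\beta}\qquad\text{for all }\tau\in(0,T].
\end{equation}
Given $\delta>0$, all sufficiently large $i$ satisfy
\begin{equation}\label{remainder}
\vol_{g(-\tau)}(\Sigma_j\setminus A_i)<\delta\qquad\text{for all }\tau\in(0,T].
\end{equation}

Furthermore, there is $R_0=R_0(n,C)$ with the following property. Every $x\in\Sigma_0$ admits a $\bar\tau>0$ such that, for all $\tau\in(0,\bar\tau]$,
\begin{equation}\label{isolated}
B_g(x,-\bar\tau,R_0\sqrt{\bar\tau})\cap\{\Theta_g\leq\Theta_g(x)\}\subseteq B_g(x,-\tau,R_0\sqrt\tau).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{Gi17} except in one respect: there, \eqref{remainder} is printed with $\bar\Sigma_j$ in place of $\Sigma_j$. We do not prove that form in full generality, and it does not appear to follow from the argument in \cite{Gi17} either. It requires $\bar\Sigma_j\setminus\bigcup_iA_i$ to be a null set, whereas the sets constructed there are only shown to cover $\Sigma_j$, which leads to \eqref{remainder} as stated here. The corollary below recovers the printed form in two cases. The first includes the applications made in \cite[Corollary 1.1]{Gi17}.

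\begin{corollary}\label{closure}
Estimate \eqref{remainder} holds with $\bar\Sigma_j$ in place of $\Sigma_j$ in the following cases.
\begin{enumerate}
\item The set $\bar\Sigma_j\setminus\Sigma_j$ has measure zero. This is so whenever $\Sigma_j=\Sigma$, and hence always for $j=n-2$.
\item The index $j$ is arbitrary, and $\tau$ is small enough in terms of $\delta$ and the flow.
\end{enumerate}
\end{corollary}

The proof in \cite{Gi17} is built around $\Theta_g$. It computes the density of shrinking solitons and of tangent flows, and proves a splitting theorem for the set where the density is least, the spine. It then cuts $\Sigma_j$ into pieces of almost constant density, transplants coverings of spines to $M$, and applies the non-inflating theorem. We replace these steps by one observation. Every normalized soliton function $l$ of a shrinking flow satisfies $\partial_\tau(\tau l)=\tau R$, and the right hand side does not involve $l$. Hence, for two such functions, $\tau(l-l')$ is an affine function independent of time. Its slope is comparable to the distance between the base points of $l$ and $l'$, up to an error of order $\sqrt\tau$. This reduces \eqref{decay} to counting separated points in a ball of $\mathbb R^j$. The density plays no part in \eqref{decay} and \eqref{remainder}, and \eqref{isolated} is proved from its definition.

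Several of the ideas are borrowed. That two soliton functions differ by an affine function is used in \cite[Lemma 2.1]{Naber}, and it is combined with the growth of the reduced distance in \cite[Lemma 4.1]{Gi17}, the closest precursor of our Lemma \ref{vectors}. Differences of potentials also underlie the almost splitting theorems in \cite[Section 10]{Bamler}. We detect selfsimilarity by the pinching of a monotone quantity as in \cite{CN,Gi19}, and we sort points by a starting scale and then iterate as in \cite{Simon,Gi17}.

The article is organized as follows. Section \ref{prelim} recalls the standard facts that we use. In Section \ref{centres} we associate vectors with soliton functions, and in Section \ref{strata} we deduce Theorem \ref{main} and Corollary \ref{closure}.

\section{Preliminaries}\label{prelim}
Fix $n$ and $C$. Let $\rf$ be the class of complete connected $n$-dimensional Ricci flows $(X,h(t))_{t\in(-T,0)}$, with any $T\in(0,\infty]$, that satisfy \eqref{typeI}. Convergence of pointed flows is understood in the smooth Cheeger--Gromov--Hamilton sense. On any of these flows $R$ denotes the scalar curvature, and we use the scale invariant distance
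\begin{equation*}
\rho_\tau(x,y)=\frac{d_{h(-\tau)}(x,y)}{\sqrt\tau}.
\end{equation*}
The constant $A=A(n,C)\geq1$ is taken so large that $\tau|R|\leq A$ at time $-\tau$ and that \eqref{nested} and Proposition \ref{reduced} below hold.

\subsection{Consequences of the Type I bound}
Let $x\in M$ and $\tau_a\to0$. By Perelman's no local collapsing theorem \cite{Perelman} and Hamilton's compactness theorem \cite{Hamilton}, a subsequence of $(M,\tau_a^{-1}g(\tau_at),x)$ converges to a tangent flow $(X,h(t),q)$, which lies in $\rf$ and is defined for all $t<0$. Points $y_a\in M$ with $\rho_{\tau_a}(x,y_a)$ bounded subconverge to a point $y\in X$, and the flows pointed at $y_a$ then converge to $(X,h(t),y)$. For two such sequences, $\rho_{s\tau_a}(y_a,y_a')\to\rho_s(y,y')$ for every $s>0$.

The Bishop--Gromov inequality for the metric $\tau^{-1}g(-\tau)$ gives
\begin{equation}\label{ball}
\vol_{g(-\tau)}\{\rho_\tau(x,\cdot)\leq r\}\leq c(n,C,r)\,\tau^{n/2}.
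\end{equation}

Finally, the distance distortion estimate \cite[Lemma 8.3(b)]{Perelman}, applied with radius $\sqrt\tau$, shows that $d_{g(-\tau)}(x,y)-A\sqrt\tau$ is non-increasing in $\tau$; see also \cite[Section 2]{GL}. Therefore
\begin{equation}\label{nested}
\rho_\tau(x,y)\leq\max\{\rho_\sigma(x,y),A\}\qquad\text{for }0<\sigma\leq\tau\leq T.
\end{equation}

\subsection{Reduced distance, reduced volume and density}
A flow in $\rf$ with bounded curvature extends to $t=0$. Perelman's reduced distance based at $(p,0)$ is then
\begin{equation*}
l(y,\tau)=\inf_\gamma\frac1{2\sqrt\tau}\int_0^\tau\sqrt s\,\Big(R_{h(-s)}(\gamma(s))+|\gamma'(s)|^2_{h(-s)}\Big)\,ds,
\end{equation*}
where $\gamma$ ranges over the curves from $p$ to $y$. For general flows we follow \cite{Naber,Gi17}.

\begin{definition}
Let $(X,h(t))\in\rf$ and $p\in X$. The set $\rd(p)$ consists of the locally uniform limits on $X\times(0,T)$ of the reduced distances based at $(p_a,0)$ of flows $(X_a,h_a(t))\in\rf$, each of bounded curvature, such that $(X_a,h_a(t),p_a)\to(X,h(t),p)$. The reduced volume of $l\in\rd(p)$ is
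\begin{equation*}
\rv_l(\tau)=\int_X(4\pi\tau)^{-n/2}e^{-l(\cdot,\tau)}\,d\mu_{h(-\tau)}.
\end{equation*}
\end{definition}

These notions are scale invariant. If $l\in\rd(p)$, then $(y,s)\mapsto l(y,s\tau)$ belongs to $\rd(p)$ for the flow $\tau^{-1}h(\tau t)$, and its reduced volume is $s\mapsto\rv_l(s\tau)$.

\begin{proposition}[Perelman \cite{Perelman}, Naber \cite{Naber}]\label{reduced}
Let $(X,h(t))\in\rf$ and $p\in X$. Then $\rd(p)$ is non-empty, and the following hold for $l\in\rd(p)$ and $0<\tau<T/2$.
\begin{enumerate}
\item $A^{-1}(1+\rho_\tau(p,\cdot))^2-A\leq l(\cdot,\tau)\leq A(1+\rho_\tau(p,\cdot))^2$.
\item $\rv_l(\tau)$ is non-increasing in $\tau$ and at most $1$.
\item If $(X_a,h_a(t),p_a)\to(X,h(t),p)$ in $\rf$ and $l_a\in\rd(p_a)$, then along a subsequence $l_a$ converges locally uniformly to some $l_\infty\in\rd(p)$, and $\rv_{l_a}(\tau)\to\rv_{l_\infty}(\tau)$ for every $\tau$.
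\item If $T=\infty$ and $\rv_l$ is constant, then $l$ is a normalized soliton function: it is smooth and, with respect to $h=h(-\tau)$,
\begin{equation}\label{soliton}
\ric+\hess l=\frac{h}{2\tau},\qquad l=\tau(R+|\nabla l|^2),\qquad \partial_\tau l=-|\nabla l|^2.
\end{equation}
\end{enumerate}
\end{proposition}

These are the ingredients of the proof that tangent flows are solitons. They are found in \cite[Section 2]{Naber}, which we cite in the numbering of the arXiv version, and are reviewed in \cite[Section 2]{EMT} together with the independent work of Enders. They do not depend on which approximating flows are used. Indeed, \cite[Proposition C]{Naber} gives (1) and local Lipschitz bounds, uniformly for all flows of bounded curvature in $\rf$. The Arzel\`a--Ascoli theorem and a diagonal argument then give the convergence in (3), and time translates of $h$ show that $\rd(p)\neq\emptyset$. The reduced volumes converge by (1) and the Bishop--Gromov inequality, so (2) is inherited from Perelman's monotonicity. Assertion (4) is established, for limits of reduced distances obeying these bounds, in the proof of \cite[Theorem 2.1]{Naber}.

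For $x\in M$ and $l\in\rd(x)$, monotonicity allows us to define
\begin{equation}\label{density}
\theta(l)=\lim_{\tau\to0}\rv_l(\tau),\qquad \Theta_g(x)=\lim_{\tau\to0}\ \inf_{l'\in\rd(x)}\rv_{l'}(\tau).
\end{equation}
All we need to know about $\Theta_g$ is the immediate inequality
\begin{equation}\label{trivial}
\inf_{l'\in\rd(x)}\rv_{l'}(\tau)\leq\Theta_g(x)\leq\theta(l).
\end{equation}

\section{Centres of Ricci shrinkers}\label{centres}

\begin{definition}
A centre of a flow $(X,h(t))_{t\in(-\infty,0)}\in\rf$ is a pair $(y,l)$, with $y\in X$ and $l\in\rd(y)$, such that $\rv_l$ is constant.
\end{definition}

From now on we set $D=4A$ and $R_0=2D$.

\begin{lemma}\label{vectors}
Suppose that $(X,h(t))_{t\in(-\infty,0)}\in\rf$ does not split off $\mathbb R^{j+1}$. Then one can assign a vector $v_l\in\mathbb R^j$ to each centre $(y,l)$ so that, for any two centres $(y,l)$, $(y',l')$ and every $\tau>0$,
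\begin{equation}\label{compare}
\frac{1+\rho_\tau(y,y')}{D}\leq1+\frac{|v_l-v_{l'}|}{\sqrt\tau}\leq D\,(1+\rho_\tau(y,y')).
\end{equation}
Moreover, $v_l=v_{l'}$ implies $l=l'$.
\end{lemma}

\begin{proof}
Let $W$ be the vector space of exact one-forms $du$ on $X$ that are parallel with respect to every $h(t)$. A parallel vector field lies in the kernel of the Ricci tensor, so $\partial_t\nabla u=2\ric(\nabla u)=0$ for $du\in W$. Thus the field $\nabla u$ and the constant $|du|^2=du(\nabla u)$ do not depend on $t$, and $W$ is a Euclidean space. If $du_1,\ldots,du_{j+1}\in W$ were orthonormal, the flows of the parallel fields $\nabla u_i$ would identify $X$ with $\{u_1=\cdots=u_{j+1}=0\}\times\mathbb R^{j+1}$, isometrically for all $t$ at once. Hence $\dim W\leq j$, and we regard $W$ as a subspace of $\mathbb R^j$.

By \eqref{soliton}, every centre $(y,l)$ satisfies
\begin{equation*}
\partial_\tau(\tau l)=\tau R,\qquad \hess(\tau l)=\tfrac12h-\tau\ric .
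\end{equation*}
Fix one centre $(y_0,l_0)$. Then $\tau(l-l_0)$ is independent of $\tau$ and has vanishing Hessian at all times, so we may define
\begin{equation*}
v_l=d\big(\tau(l-l_0)\big)\in W.
\end{equation*}
If $v_l=v_{l'}$, then $\nabla l=\nabla l'$, and the second equation in \eqref{soliton} gives $l=l'$.

To prove \eqref{compare}, put $\rho=\rho_\tau(y,y')$ and $w=|v_l-v_{l'}|/\sqrt\tau$. We have $w=\sqrt\tau\,|\nabla l-\nabla l'|$ at every point of $X$, and we evaluate this at $y'$. There, the identity $\tau|\nabla l|^2=l-\tau R$ and Proposition \ref{reduced}(1) give
\begin{equation*}
A^{-1}(1+\rho)^2-2A\leq\tau|\nabla l|^2\leq2A(1+\rho)^2,\qquad \tau|\nabla l'|^2\leq2A.
\end{equation*}
By the triangle inequality, $w\leq\sqrt{2A}\,(2+\rho)$ and $1+\rho\leq\sqrt A\,(w+2\sqrt{2A})$. Since $A\geq1$, these imply \eqref{compare}.
\end{proof}

\section{Estimates for the singular strata}\label{strata}
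We return to the flow $(M,g(t))$ and choose, once and for all, some $l_y\in\rd(y)$ for each $y\in M$.

\subsection{Volume decay}
For $0<\eta<T/2$ and $0<\tau\leq\eta^2$, let
\begin{equation*}
G(\eta,\tau)=\{y\in M:\ \theta(l_y)-\rv_{l_y}(\tau/\eta)\leq\eta\}.
\end{equation*}
For fixed $\eta$, these sets increase to $M$ as $\tau$ decreases to $0$. Call a subset of $M$ \textit{$\tau$-separated} if $\rho_\tau(y,y')>R_0$ for any two distinct points $y,y'$ of it.

\begin{lemma}[Packing lemma]\label{packing}
Fix $\lambda\in(0,1)$ and let $P=(10D^2/\sqrt\lambda)^j$. For each $x\in\Sigma_j$ there is $\eta(x)>0$ such that, if $\eta\leq\eta(x)$ and $\tau\leq\eta^2$, every $\lambda\tau$-separated subset of
\begin{equation*}
G(\eta,\tau)\cap\{\rho_\tau(x,\cdot)\leq R_0\}
\end{equation*}
has at most $P$ points.
\end{lemma}

\begin{proof}
Otherwise there are $\eta_a\to0$, $\tau_a\leq\eta_a^2$ and such subsets $\{y_a^1,\ldots,y_a^m\}$ with $m=\lfloor P\rfloor+1$. Rescale by $\tau_a$ and pass to a subsequence. The flows converge to a tangent flow $(X,h(t),q)$ at $x$, the points $y_a^i$ to points $y^i\in X$, and the rescalings of $l_{y_a^i}$ to functions $l^i\in\rd(y^i)$. By the definition of $G(\eta_a,\tau_a)$, the rescaled reduced volumes vary by at most $\eta_a$ on $(0,1/\eta_a]$. Hence each $(y^i,l^i)$ is a centre. Also, for $i\neq k$,
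\begin{equation*}
\rho_1(y^i,y^k)\leq4D,\qquad\rho_\lambda(y^i,y^k)\geq2D.
\end{equation*}

As $x\in\Sigma_j$, Lemma \ref{vectors} applies. Using \eqref{compare} with $\tau=1$ and with $\tau=\lambda$, we find that the vectors $v_i=v_{l^i}\in\mathbb R^j$ satisfy
\begin{equation*}
\sqrt\lambda<|v_i-v_k|\leq5D^2-1\qquad\text{for }i\neq k.
\end{equation*}
The $m$ balls of radius $\sqrt\lambda/2$ about the $v_i$ are therefore disjoint and lie in a ball of radius $5D^2$. Comparing volumes gives $m\leq P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, estimates \eqref{decay} and \eqref{remainder}]
Choose $\lambda$ so small that $P\leq\lambda^{-j/2-\beta}$. The countably many sets
\begin{equation*}
E=\{x\in\Sigma_j:\ \eta(x)\geq\eta\}\cap G(\eta,\tau_0),
\end{equation*}
with $\eta\in(0,T/2)$ and $\tau_0\in(0,\min\{\eta^2,T\}]$ rational, cover $\Sigma_j$. Fix one of them, and let $N(\tau)$ be the largest cardinality of a $\tau$-separated subset of $E$. Since $M$ is compact, $N$ is bounded on compact subsets of $(0,T]$. By maximality, $E$ is covered by $N(\tau)$ closed balls $\{\rho_\tau(x,\cdot)\leq R_0\}$ with $x\in E$, and so is its closure $\bar E$.

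If $\tau\leq\tau_0$, then $E\subseteq G(\eta,\tau)$. By Lemma \ref{packing}, each of these balls contains at most $P$ points of any $\lambda\tau$-separated subset of $E$. Hence
\begin{equation*}
N(\lambda\tau)\leq\lambda^{-j/2-\beta}N(\tau)\qquad\text{for }\tau\leq\tau_0.
\end{equation*}
It follows that $\tau^{j/2+\beta}N(\tau)$, being bounded on $[\lambda\tau_0,T]$, is bounded on $(0,T]$. By \eqref{ball} and $2\beta\leq\varepsilon/2$, there are constants $c_E,c_E'$ such that, for all $\tau\in(0,T]$,
\begin{equation*}
\vol_{g(-\tau)}(\bar E)\leq c_E\,\tau^{\frac{n-j}2-\beta}\leq c_E'\,\tau^{\frac{n-j-\varepsilon}2+\beta}.
\end{equation*}
Enumerate the sets $E$ as $E_1,E_2,\ldots$ and put $A_i=\bar E_1\cup\cdots\cup\bar E_i$. This proves \eqref{decay}.

By the maximum principle, $R\geq-b$ on $M\times[-T,0)$ for some $b\geq0$. Since $\partial_t\,d\mu=-R\,d\mu$, the Borel set $F=\bigcup_iA_i\supseteq\Sigma_j$ satisfies
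\begin{equation*}
\vol_{g(-\tau)}(F\setminus A_i)\leq e^{bT}\vol_{g(-T)}(F\setminus A_i).
\end{equation*}
The right hand side tends to zero as $i\to\infty$, which proves \eqref{remainder}.
\end{proof}

\subsection{The lowest stratum}
When $j=0$, Lemma \ref{vectors} says that all centres have the same function $l$. We use this in the following form.

\begin{lemma}\label{single}
Let $x\in\Sigma_0$ and $\tau_a\to0$, and let $y_a\in M$ satisfy $\rho_{\tau_a}(x,y_a)\leq R_0$. Suppose that $l_a\in\rd(y_a)$ and $c\in\mathbb R$ are such that $\rv_{l_a}(s\tau_a)\to c$ for every $s>0$. Then
\begin{equation*}
c\geq\Theta_g(x)\qquad\text{and}\qquad\liminf_{a\to\infty}\rho_{\tau_a}(x,y_a)<D.
\end{equation*}
\end{lemma}

\begin{proof}
After rescaling by $\tau_a$, the pairs $(x,l_x)$ and $(y_a,l_a)$ subconverge to centres $(q,l)$ and $(y,l')$ of a tangent flow at $x$, with $\rv_l\equiv\theta(l_x)$ and $\rv_{l'}\equiv c$. Lemma \ref{vectors} with $j=0$ gives $1+\rho_1(q,y)\leq D$ and $l=l'$. In particular $c=\theta(l_x)\geq\Theta_g(x)$, by \eqref{trivial}.
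\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, inclusion \eqref{isolated}]
Suppose that no $\bar\tau$ works for some $x\in\Sigma_0$. As $\rho_\tau(x,y)$ is continuous in $\tau$, there are then $\tau_a\to0$ and $y_a\in M$ with
\begin{equation*}
\Theta_g(y_a)\leq\Theta_g(x),\qquad\rho_{\tau_a}(x,y_a)=R_0.
\end{equation*}
By \eqref{trivial} we can choose $l_a\in\rd(y_a)$ with $\rv_{l_a}(\tau_a/a)\leq\Theta_g(x)+1/a$. Monotonicity then gives
\begin{equation}\label{upper}
\limsup_{a\to\infty}\rv_{l_a}(s\tau_a)\leq\Theta_g(x)\qquad\text{for every }s>0.
\end{equation}

For the opposite inequality we take a limit without rescaling. By Proposition \ref{reduced}(3), we may assume that $y_a\to y$ in $M$ and $l_a\to l\in\rd(y)$. By \eqref{nested}, $\rho_\tau(x,y_a)\leq R_0$ for $\tau\geq\tau_a$, and so $\rho_\tau(x,y)\leq R_0$ for all $\tau$. Lemma \ref{single}, applied to the constant sequence $(y,l)$, shows that $\theta(l)\geq\Theta_g(x)$. For fixed $s>0$ and $\tau\in(0,T/2)$, monotonicity gives
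\begin{equation*}
\liminf_{a\to\infty}\rv_{l_a}(s\tau_a)\geq\lim_{a\to\infty}\rv_{l_a}(\tau)=\rv_l(\tau).
\end{equation*}
Letting $\tau\to0$ and using \eqref{upper}, we conclude that $\rv_{l_a}(s\tau_a)\to\Theta_g(x)$ for every $s>0$. Lemma \ref{single} now applies to $(y_a,l_a)$ and yields $R_0<D$. This contradicts $R_0=2D$.
\end{proof}

It remains to derive the corollary.

\begin{proof}[Proof of Corollary \ref{closure}]
Adding a null set to $\Sigma_j$ does not affect \eqref{remainder}. If $\Sigma_j=\Sigma$, then $\bar\Sigma_j=\Sigma_j$, because $\Sigma$ is closed. A flow that splits off $\mathbb R^{n-1}$ is flat, while tangent flows at points of $\Sigma$ are not \cite[Theorems 1.4 and 1.8]{EMT}. Thus $\Sigma_{n-2}=\Sigma$, and Case 1 is proved.

Estimates \eqref{decay} and \eqref{remainder} with $j=n-2$ and $\varepsilon=1$ now show that $\vol_{g(-\tau)}(\Sigma)\to0$ as $\tau\to0$, a fact first proved in \cite{EMT}. Since $\bar\Sigma_j\subseteq\Sigma$, Case 2 follows.
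\end{proof}

\begin{thebibliography}{99}

\bibitem{Bamler}
R.~H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{CN}
J.~Cheeger and A.~Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. \textbf{191} (2013), 321--339.

\bibitem{EMT}
J.~Enders, R.~M\"uller and P.~M. Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. \textbf{19} (2011), 905--922; arXiv:1005.1624.

\bibitem{FL}
H.~Fang and Y.~Li, \emph{On the structure of noncollapsed Ricci flow limit spaces}, arXiv:2510.12398.

\bibitem{Gi17}
P.~Gianniotis, \emph{The size of the singular set of a Type I Ricci flow}, J. Geom. Anal. \textbf{27} (2017). Statements are quoted from arXiv:1510.00581.

\bibitem{Gi19}
P.~Gianniotis, \emph{Regularity theory for Type I Ricci flows}, Calc. Var. Partial Differential Equations \textbf{58} (2019); arXiv:1704.00198.

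\bibitem{GL}
P.~Gianniotis and K.~Leskas, \emph{$L^1$ curvature bounds for Type I Ricci flows}, arXiv:2510.22660.

\bibitem{Hamilton}
R.~S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. \textbf{117} (1995), 545--572.

\bibitem{Naber}
A.~Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. \textbf{645} (2010), 125--153; arXiv:0710.5579.

\bibitem{Perelman}
G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Simon}
L.~Simon, \emph{Theorems on the regularity and singularity of minimal surfaces and harmonic maps}, Geometry and global analysis (Sendai, 1993), Tohoku Univ., Sendai, 1993, pp.~111--145.

\bibitem{White}
B.~White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. \textbf{488} (1997), 1--35.

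\end{thebibliography}

\end{document}
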